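\documentclass[aps,11pt,notitlepage]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\id}{\mathbf{1}}
\newcommand{\Sep}{\mathcal{S}}
\newcommand{\Vt}{\mathcal{V}}

\begin{document}

\title{Reaching every repulsive contact interaction in a one-dimensional two-component Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
One-dimensional Bose gases with two internal states give access to quantum magnetism in the continuum, provided that their interactions can be adjusted. State-dependent transverse confinement achieves this without a Feshbach resonance. However, it cannot raise the miscibility ratio $\kappa=u_{12}/\sqrt{u_{11}u_{22}}$ above its bare value, which for $^{87}$Rb is unity to about $0.1\%$, and as demonstrated it also exerts a state-dependent axial force. Here we determine which interactions can be produced when the internal states are coupled by static fields that vary across the guide. Within the usual projection onto the lowest transverse modes, we prove that with two states the accessible interaction matrices are, up to boundary points, exactly the separable ones. This set has full dimension and covers $0<\kappa<2$. With a third state as a closed channel, every repulsive contact interaction, with any $\kappa$, is obtained as a limit of the $N$-atom Hamiltonian. Both ranges are optimal. The axial potential stays state-independent, so that spin-independent interactions and exactly frozen spin motion occur at one and the same setting.
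\end{abstract}

\maketitle

A gas that is confined tightly in two directions interacts through a one-dimensional (1D) coupling that depends on the shape of its transverse wavefunction~\cite{Ols98}. For bosons with two internal states, the couplings $u_{11}$, $u_{22}$ and $u_{12}$ select between very different kinds of behavior. When they are equal the gas is an integrable ferromagnet~\cite{Fuc05,Cau09}. Otherwise, at weak coupling, it is governed by the ratio $\kappa=u_{12}/\sqrt{u_{11}u_{22}}$: it carries spin sound for $\kappa<1$ and demixes for $\kappa>1$~\cite{Tim98}. The most general contact interaction also contains spin-changing terms, and has nine real parameters.

The trappable clock states $|1\rangle=|F\!=\!1,m_F\!=\!-1\rangle$ and $|2\rangle=|F\!=\!2,m_F\!=\!1\rangle$ of $^{87}$Rb lack a convenient Feshbach resonance. Wicke, Whitlock and van Druten~\cite{Wic10} tuned their 1D couplings by more than $10\%$ with state-dependent radio-frequency (rf) dressing of the transverse trap. They found one setting with nearly spin-independent interactions, and a different one at which spin motion is frozen. The two differ because the dressing also changes the axial trap. They proposed box potentials to remove this effect, and a displacement of the two traps to lower $u_{12}$ further.

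Several other methods are known. Independent control of two scattering lengths has been proposed near a Feshbach resonance~\cite{Zha09}, and a modulated scattering length can simulate mixtures with long-range interactions~\cite{Wlo26}. Both start from tunable collisions. Uniform Rabi dressing~\cite{Sea01,Nic11,San22} and global pulse sequences~\cite{Cho17} average rotated copies of the bare interaction, so they can only redistribute the $5\%$ spread of the $^{87}$Rb scattering lengths. Dipolar shifts are also small~\cite{Zou20}. Closest to our work is Raman dressing~\cite{Lin11,Li12}, where an exchange energy between non-orthogonal dressed spins raises $\kappa$. That method stays below $\kappa=2$, moves along a single line in the space of couplings, and deforms the dispersion along the Raman axis. To our knowledge, the full range of interactions that single-atom fields can produce has not been determined.

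We show that static fields which vary only across the guide can produce every repulsive contact interaction of a two-component gas. We first solve the problem for two internal states, where the answer is the set of separable operators, familiar from entanglement theory. We then pass beyond this set by adding a third state (Table~\ref{tab:range}). In both cases the axial kinetic energy and axial trap are unchanged. The work is theoretical, and the proofs are given in the Methods.

\begin{table}[b]
\caption{Accessible 1D interactions for $^{87}$Rb, up to boundary points. The bare ratio is $\kappa_0\approx1$.}
\label{tab:range}
\begin{ruledtabular}
\begin{tabular}{lllc}
Control & Interaction matrix $U$ & Range of $\kappa$ & Parameters\\
\hline
State-dependent traps~\cite{Wic10} & diagonal & at most $\kappa_0$ & at most 3\\
Two coupled states (Theorem 1) & any separable $U$ & $(0,2)$ & 9\\
Three coupled states (Theorem 2) & any positive $U$ & $(0,\infty)$ & 9
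\end{tabular}
\end{ruledtabular}
\end{table}

We first describe the model and the limit of uncoupled traps. Atoms with $d\geq2$ internal states move in a state-independent axial potential $V(z)\geq0$. Their motion in the plane $\boldsymbol\rho=(x,y)$ is governed by $h_\perp=-\hbar^2\nabla_\rho^2/2m+\Vt(\boldsymbol\rho)$. Here $\Vt$ is a Hermitian $d\times d$ matrix, static in the rotating frame, with trapping potentials on the diagonal and Rabi couplings off it. Two atoms interact through $G\,\delta^3(\mathbf r_1-\mathbf r_2)$, where $G$ is a Hermitian operator on the symmetric pair states. For the clock states $G={\rm diag}(g_{11},g_{12},g_{22})$ in the basis $|11\rangle$, $(|12\rangle+|21\rangle)/\sqrt2$, $|22\rangle$, with $g_{ij}=4\pi\hbar^2a_{ij}/m$.

Let the columns of the $d\times d$ matrix $W(\boldsymbol\rho)$ be $d$ orthonormal transverse modes of equal energy. From now on the 1D spin states $|1\rangle,|2\rangle,\dots$ refer to these modes. Projection onto them gives
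\begin{eqnarray}
H_U&=&\sum_{i=1}^N\Big[\frac{p_i^2}{2m}+V(z_i)\Big]+\sum_{i<j}U^{(ij)}\delta(z_i-z_j),\label{eq:H}\\
U&=&\int\Phi(W(\boldsymbol\rho))\,d^2\rho,\qquad \Phi(W)=(W\otimes W)^\dagger G\,(W\otimes W),\label{eq:U}
\end{eqnarray}
where $U^{(ij)}$ acts on the spins of atoms $i$ and $j$. For $d=2$ the diagonal entries of $U$ are $u_{11},u_{12},u_{22}$. This projection is the approximation used in ref.~\cite{Wic10}, and all our results are statements within it. It requires scattering lengths that are small on the scale of the modes, and 1D energies well below the transverse gap. It does not require the 1D gas to be weakly interacting.

Without Rabi couplings $W={\rm diag}(\varphi_1,\varphi_2)$ and $u_{ij}=g_{ij}\int|\varphi_i|^2|\varphi_j|^2d^2\rho$. The Cauchy--Schwarz inequality gives
\begin{equation}
\kappa\leq\kappa_0=a_{12}/\sqrt{a_{11}a_{22}} \label{eq:CS}
\end{equation}
for traps of any shape and displacement. The values $(a_{11},a_{12},a_{22})=(100.4,\,97.66,\,95.00)$ Bohr radii~\cite{Mer07} give $\kappa_0=0.99997$. The later values $(100.40,\,98.006,\,95.44)$~\cite{Ego13} give $\kappa_0=1.0012$. Either way, almost all of the immiscible side is out of reach.

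We now allow the states to be coupled. Call a spinor $\chi$ \emph{repulsive} if $\langle\chi\chi|G|\chi\chi\rangle>0$. Call a pair operator \emph{separable} if it is a finite sum $\sum_k|\xi_k\xi_k\rangle\langle\xi_k\xi_k|$ with $\xi_k\in\mathbb C^d$. Each term is the self-repulsion of a single spin direction. The separable operators form a closed convex cone $\Sep_d$ with the identity in its interior.

\medskip\noindent\textbf{Theorem 1.} \emph{(i) Suppose that at least one spinor is repulsive. For every $U$ in the interior of $\Sep_d$ there is a smooth static potential $\Vt$ whose lowest level is isolated, is exactly $d$-fold degenerate, and yields exactly $U$ in equation~\eqref{eq:U}. (ii) If $G\in\Sep_d$, then every choice of transverse modes yields $U\in\Sep_d$.}\medskip

For two states and diagonal $U$, separability means
\begin{equation}
u_{11}\geq0,\qquad u_{22}\geq0,\qquad 0\leq u_{12}\leq2\sqrt{u_{11}u_{22}},\label{eq:two}
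\end{equation}
and strict inequalities give interior points. Both parts of the theorem therefore apply to $^{87}$Rb. The three couplings can be set independently anywhere in $0<\kappa<2$, and all six spin-changing parameters can be varied around each such point. Since $\Sep_d$ is convex, averaging equation~\eqref{eq:U} over time or over a fast axial modulation cannot leave it. The factor two met in Raman dressing is thus a limit on every scheme that acts on these two states at first order in $G$. For spin-1 atoms with $U=c_0+c_2\,\mathbf F_1\!\cdot\!\mathbf F_2$, the theorem gives the range $-1/3<c_2/c_0<1/2$. The bare value for $^{87}$Rb is about $-0.005$.

The potentials have the factorized form known from matrix supersymmetric quantum mechanics~\cite{And97,Nik11},
\begin{equation}
\Vt(x,y)=\frac{\hbar^2}{2m}\big[A(x)^2-A'(x)\big]+\frac12m\omega_y^2y^2,\label{eq:susy}
\end{equation}
with $A(x)$ a Hermitian matrix. This form guarantees the degeneracy. The modes obey $\partial_xW=-AW$, so $A$ steers them through a chosen sequence of spin configurations. Where $A=0$ they rest, and contribute to $U$ in proportion to the length of that stretch. Finding the lengths is a linear problem.

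Because $\Vt$ does not depend on $z$, it exerts no axial force. At the interior point $U=u\id$, the Hamiltonian~\eqref{eq:H} therefore does not act on the spins at all. If all atoms are prepared in the same spinor, the local polarization $(n_1-n_2)/(n_1+n_2)$ stays uniform and constant. This holds for every mixing fraction, axial trap, motional state and interaction strength. The two special points of ref.~\cite{Wic10} now coincide, and the freezing no longer rests on a mean-field cancellation of forces.

To go beyond equation~\eqref{eq:two} we use a third mode $|3\rangle$, raised in energy by $\Delta$. Theorem~1 with $d=3$ lets us choose a three-mode interaction $Y$ that couples the ``open'' pair states, built from $|1\rangle$ and $|2\rangle$, only to the closed channel $|33\rangle$. Let $Y_{\rm o}$ be its open block, $|v\rangle$ the open part of $Y|33\rangle$, and $\Gamma=\langle33|Y|33\rangle>0$. Two atoms with relative energy $E<\Delta$ then scatter with the effective coupling
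\begin{equation}
U_{\rm eff}(E)=Y_{\rm o}-\frac{|v\rangle\langle v|}{\Gamma+2\hbar\sqrt{(2\Delta-E)/m}}.\label{eq:Ueff}
\end{equation}
Virtual transitions between internal states have been used before to modify interactions~\cite{Pet14,Cui14}. Here the denominator is positive, and there is neither a bound state nor a resonance. When $\Gamma$ dominates, $U_{\rm eff}$ becomes the Schur complement $Y_{\rm o}-|v\rangle\langle v|/\Gamma$, which need not be separable. For example, the four spinors $(|1\rangle\pm|2\rangle)/\sqrt2\pm|3\rangle$ generate a separable $Y$ whose Schur complement has $u_{11}=u_{22}=0$ and $u_{12}=2$. This mechanism reaches every positive matrix, and it works for any number of atoms.

\medskip\noindent\textbf{Theorem 2.} \emph{Suppose that three internal states are available and that at least one spinor is repulsive. Let $U$ be any positive definite two-component interaction matrix, and fix an energy $E_0>0$. There is a family of static guides, labelled by $\tau\geq1$, whose three-mode 1D Hamiltonians $H_\tau$ satisfy, for every $N$ and $V$,}
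\begin{equation}
\big\|(H_\tau+E_0)^{-1}-P\,(H_U+E_0)^{-1}P\big\|\leq\frac{C}{E_0\,\tau^2}.\label{eq:res}
\end{equation}
\emph{Here $P$ projects onto the states with no atom in $|3\rangle$, and $C$ depends only on $N$ and $U$. Conversely, if $G\geq0$, no $U$ with a negative eigenvalue is such a limit.}\medskip

Equation~\eqref{eq:res} implies that the energy levels of a trapped gas, and the dynamics at finite times, converge to those of $H_U$. The ground-state energy density of the uniform gas also converges, with the thermodynamic limit taken first. Atoms with fixed and nearly equal scattering lengths can therefore reproduce any repulsive two-component contact model.

The general potentials have structure on the scale of the modes, but part of the new range needs only a linear field. In a harmonic guide with frequency $\omega_\perp$ and oscillator length $\ell$, take
\begin{equation}
\Vt=\frac12m\omega_\perp^2\rho^2-b\,\hbar\omega_\perp\frac{x\sigma_x+y\sigma_y}{\ell}.\label{eq:vortex}
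\end{equation}
This is a resonant coupling with the vortex profile $x+iy$. It arises when the rf leg of the two-photon clock transition is driven by a quadrupole field. It is also the $E\otimes e$ Jahn--Teller Hamiltonian~\cite{Lon58}, whose doublet has been studied in planar condensates~\cite{Lar09,Ram12}. We use it as the cross section of a guide. For all $b\geq0$ the lowest level is a doublet and $U$ is diagonal. As $b$ grows from zero, $\kappa$ varies continuously from $\kappa_0$ and tends to $2$. A single amplitude thus covers the whole interval between the limits~\eqref{eq:CS} and~\eqref{eq:two}. Up to terms of order $b^4$,
\begin{eqnarray}
u_{11}&=&2\hbar\omega_\perp\big[a_{11}(1-3b^2)+a_{12}b^2\big],\nonumber\\
u_{22}&=&2\hbar\omega_\perp\big[a_{22}(1-3b^2)+a_{12}b^2\big],\nonumber\\
u_{12}&=&2\hbar\omega_\perp\big[a_{12}(1-2b^2)+(a_{11}+a_{22})b^2\big],\label{eq:smallb}
\end{eqnarray}
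and the gap is $\hbar\omega_\perp(1-b^2)$. For $^{87}$Rb this gives $\kappa\approx1+2b^2$. In the trap of ref.~\cite{Wic10}, with $\omega_\perp/2\pi=1.9$~kHz and $\ell=0.25~\mu$m, the choice $b=0.2$ requires a Rabi-frequency gradient of $2\pi\times3$~kHz$/\mu$m. To leading order it gives $\kappa\approx1.08$ and lowers the gap by $4\%$. The excess $\kappa-1$ is then tens of times larger than any that uncoupled traps allow.

In summary, transverse fields give complete control over repulsive contact interactions in a two-component 1D gas. Two states yield the separable interactions, and one further state yields all the rest. Neither range can be enlarged within its setting.

These results concern what is reachable, and they do not optimize the cost. We have no bound on the transverse gap that is uniform over all targets, and Theorem~2 needs $\Delta$ to lie between the energies of the gas and that gap. For any fixed design the scales can be separated. Widening the guide by a factor $\lambda$ and stretching the axis by $\lambda^2$ leaves the dimensionless 1D model unchanged. All 1D energies then fall as $\lambda^{-4}$, while the gap falls only as $\lambda^{-2}$. The price is slower dynamics, and we have not included atom loss. A rigorous passage from three dimensions to the projected model is known for one component~\cite{Sei08}; we have not extended it to matrix potentials.

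The vortex coupling is the natural first experiment. It would allow quenches deep into the immiscible regime with the clock states, in an unchanged axial trap. More elaborate guides would give access to $XYZ$ spin anisotropies in the continuum, and to controlled departures from the integrable point in every direction.

\section*{Methods}

\subsection*{Separable interactions}

The cone $\Sep_d$ is closed, since it is generated by a compact set of unit-trace operators. An operator $X$ on the symmetric pair states is determined by the polynomial $\langle\xi\xi|X|\xi\xi\rangle$, so $\Sep_d$ spans the Hermitian operators. The average of $|\xi\xi\rangle\langle\xi\xi|$ over unit vectors is a multiple of $\id$. Hence any nonzero Hermitian $X$ with $\langle\xi\xi|X|\xi\xi\rangle\geq0$ for all $\xi$ has positive trace. No supporting hyperplane of $\Sep_d$ therefore contains $\id$, and $\id$ is an interior point.

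If $G=\sum_k|\xi_k\xi_k\rangle\langle\xi_k\xi_k|$, then $\Phi(W)$ has the same form with $\xi_k$ replaced by $W^\dagger\xi_k$. The integral~\eqref{eq:U} stays in the closed convex cone, which proves Theorem~1(ii).

Equation~\eqref{eq:two} is the known separability condition for diagonal symmetric two-qubit states~\cite{Yu16}, and is quickly checked. The diagonal entries of $|\xi\xi\rangle\langle\xi\xi|$ are $(p^2,2pq,q^2)$, with $p=|\xi_1|^2$ and $q=|\xi_2|^2$. Summing and using Cauchy--Schwarz gives~\eqref{eq:two}. Conversely, averaging over the relative phase of $\xi_1$ and $\xi_2$ removes the off-diagonal entries, so every diagonal $U$ with $u_{12}=2\sqrt{u_{11}u_{22}}$ is separable. Mixing with ${\rm diag}(u_{11},0,u_{22})$ gives all smaller $u_{12}$. If the inequalities are strict, $U-\epsilon\id$ is separable for small $\epsilon>0$, so $U$ is interior.

For spin 1, the singlet weight $p$ of a normalized $|\xi\xi\rangle$ ranges over $[0,1/3]$. Its rotational average has eigenvalues $c_0-2c_2=p$ on the singlet and $c_0+c_2=(1-p)/5$ on the quintet. This gives $-1/3\leq c_2/c_0\leq1/2$, and strict inequalities again give interior points.

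\subsection*{Constructing the guide}

We prove Theorem~1(i) in four steps, working in fixed units.

\emph{1. The ground level.} Let $A(x)$ be smooth and Hermitian. Beyond each end of a finite interval, let it be $\id$ times a linear function with positive slope. The $x$-dependent part of $h_\perp$ for the potential~\eqref{eq:susy} is
\[
\frac{\hbar^2}{2m}(-\partial_x+A)(\partial_x+A)\geq0 .
\]
Its spectrum is discrete because the potential grows quadratically. Its zero modes are the solutions of $w'=-Aw$. These form a $d$-dimensional space, and all have Gaussian tails. The ground level of $h_\perp$ is therefore isolated and exactly $d$-fold degenerate. It is spanned by the columns of $\varphi(y)\tilde W(x)$, where $\varphi$ is the oscillator ground state and $\tilde W$ is an invertible solution of $\tilde W'=-A\tilde W$.

\emph{2. Steering.} Take $A=\beta(x)K$ on some interval, with $K$ Hermitian and $\beta$ a smooth bump of unit integral. This multiplies $\tilde W$ from the left by $e^{-K}$, an arbitrary positive definite matrix. Finite products of such matrices give every matrix of positive determinant~\cite{Bal70}. Indeed, these products form a group that contains the positive matrices and is invariant under unitary conjugation. By the polar decomposition it is normal in $GL(d,\mathbb C)$. Its elements of unit determinant form a non-central normal subgroup of $SL(d,\mathbb C)$, which must be all of $SL(d,\mathbb C)$. Thus $\tilde W$ can be steered between any two matrices of positive determinant.

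\emph{3. Choosing the configurations.} Let $\Pi(W)=(W^\dagger W,\Phi(W))$. Let $\mathcal K$ be the cone of finite nonnegative combinations of the pairs $\Pi(W)$ with $W$ invertible. By continuity, its closure contains $\Pi(W)$ for singular $W$ as well. For a repulsive unit spinor $\chi$, any $\xi$ and $s>0$,
\[
\Pi\big(s|\chi\rangle\langle\xi|\big)=\Big(s^2|\xi\rangle\langle\xi|,\;s^4\langle\chi\chi|G|\chi\chi\rangle\,|\xi\xi\rangle\langle\xi\xi|\Big).
\]
Dividing by $s^2$ and letting $s\to0$ gives $(|\xi\rangle\langle\xi|,0)$. Dividing by $s^4$ and letting $s\to\infty$ gives a positive multiple of $(0,|\xi\xi\rangle\langle\xi\xi|)$. The closure of $\mathcal K$ therefore contains every pair $(M,X)$ with $M\geq0$ and $X\in\Sep_d$, and has $(\id,U)$ in its interior.

A finite-dimensional convex set has the same interior as its closure. So $(\id,U)$ lies in the interior of a simplex with vertices in $\mathcal K$. Collecting the matrices that occur in these vertices, we obtain invertible $W_1,\dots,W_r$ such that $(\id,U)$ is interior to the cone $\mathcal K_r$ generated by $\Pi(W_1),\dots,\Pi(W_r)$. Since $\Pi$ is insensitive to an overall phase, we may take $\det W_k>0$.

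\emph{4. Choosing the lengths.} Use step~2 to steer $\tilde W$ through $W_1,\dots,W_r$, with $A=0$ near each visit. Attach two tails on which $A$ is scalar, as in step~1. The integral $\Pi_0=\int\Pi(\tilde W)\,dx$ over this path is finite. Now insert at $W_k$ a stretch of length $L_k\geq0$ on which $A=0$. The rest of the path is only translated, and the integral becomes $\Pi_0+\sum_kL_k\Pi(W_k)$.

For large $L$ the point $(\id,U)-\Pi_0/L$ lies in $\mathcal K_r$. The $L_k$ can therefore be chosen such that
\[
\int\tilde W^\dagger\tilde W\,dx=L\,\id,\qquad\int\Phi(\tilde W)\,dx=L\,U .
\]
Finally replace $A(x)$ by $\nu A(\nu x)$. The modes $W=\sqrt{\nu/L}\,\varphi(y)\tilde W(\nu x)$ are orthonormal, and equation~\eqref{eq:U} gives the interaction $(\nu/L)\,U\int\varphi^4dy$. Taking $\nu=L/\int\varphi^4dy$ completes the proof.

\subsection*{Designing the closed channel}

Consider three-mode interactions $Y$ that are invariant under $|3\rangle\to-|3\rangle$. They couple open states only to $|33\rangle$. To obtain equation~\eqref{eq:Ueff}, write the closed amplitude as $c\,e^{-k|z|}$, with $\hbar^2k^2/m=2\Delta-E$. Matching at $z=0$ gives $(2\hbar^2k/m+\Gamma)c=-\langle v|\Theta\rangle$, where $\Theta$ is the open amplitude at contact. Eliminating $c$ gives the result.

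Write $S(Y)=Y_{\rm o}-|v\rangle\langle v|/\Gamma$. We extend operators on the open states by zero. We claim that for every positive definite $U$ there is such a $Y$ in the interior of $\Sep_3$ with $S(Y)=U$.

Choose $\epsilon>0$ with $U-\epsilon\id\geq0$. Then
\[
U-\epsilon\id=U_s+|F\rangle\langle F|,\qquad U_s\in\Sep_2,
\]
for some symmetric pair state $F$. This is a case of the Lewenstein--Sanpera decomposition~\cite{Lew98}. To see it, note that any two-dimensional space of symmetric two-qubit states contains some $|\xi\xi\rangle\neq0$, because orthogonality to one vector is a quadratic equation for $\xi$. Given a positive operator of rank at least two, take such a vector in its range, and subtract the largest multiple of $|\xi\xi\rangle\langle\xi\xi|$ that preserves positivity. This lowers the rank, and we repeat until the rank is at most one.

Every complex quadratic form in two variables is a difference of two squares, so $|F\rangle=|ee\rangle-|ff\rangle$ for some $e,f\in\mathbb C^2$. Let $Y_F$ be the sum of $|\xi\xi\rangle\langle\xi\xi|$ over the four spinors $\xi=e\pm|3\rangle$ and $f\pm|3\rangle$. It has the required symmetry, and
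\[
Y_{F,\rm o}=2|ee\rangle\langle ee|+2|ff\rangle\langle ff|,\qquad |v\rangle=2|ee\rangle+2|ff\rangle,\qquad\Gamma=4 .
\]
Hence $S(Y_F)=|F\rangle\langle F|$.

Now let $Y_\eta=U_s+Y_F+\eta\id$, with the identity taken on all three modes. For $\eta>0$ this is interior to $\Sep_3$, and $S(Y_\eta)=U-\epsilon\id+O(\eta)$. For small $\eta$ the difference $U-S(Y_\eta)$ is close to $\epsilon\id$ on the open states, and so lies in $\Sep_2$. The operator $Y=Y_\eta+[U-S(Y_\eta)]$ is then interior to $\Sep_3$ and has $S(Y)=U$, as claimed. Completing the square gives
\begin{equation}
Y\geq U,\qquad \langle\Theta+B\Theta|Y|\Theta+B\Theta\rangle=\langle\Theta|U|\Theta\rangle,\qquad B=-\frac{|33\rangle\langle v|}{\Gamma},\label{eq:schur}
\end{equation}
for every open pair state $\Theta$.

The family in Theorem~2 is
\[
Y_\tau=(T\otimes T)\,Y\,(T\otimes T),\qquad T={\rm diag}(1,1,\tau),\qquad \Delta=\tau^2E_0 .
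\]
This map preserves the interior of $\Sep_3$, so Theorem~1 provides a guide for each $Y_\tau$. To raise the third mode we add the weak potential $\Delta\,\beta(x)(W_x^\dagger)^{-1}|3\rangle\langle3|W_x^{-1}$. Here $W_x$ is the normalized $x$-dependent factor of $W$, and $\beta$ is a bump of unit integral. Its projection onto the modes is exactly $\Delta|3\rangle\langle3|$. The projected Hamiltonian is $H_\tau=H_{Y_\tau}+\Delta N_3$, where $N_3$ counts the atoms in $|3\rangle$.

\subsection*{Convergence of the $N$-atom Hamiltonian}

All Hamiltonians are defined by their nonnegative quadratic forms on bosonic wavefunctions. Let $R_0=P(H_U+E_0)^{-1}P$. Constants $C$ depend only on $N$ and $Y$, and $Y$ is fixed by $U$.

\emph{Lower bound on the energy.} Since $T\otimes T$ is the identity on open states, equation~\eqref{eq:schur} gives $Y_\tau\geq U$. Therefore $H_\tau\geq H'$, where $H'$ is obtained by replacing $Y_\tau$ with $U$. The operator $H'$ conserves $N_3$. It equals $H_U$ for $N_3=0$ and is at least $\Delta$ otherwise. Inversion reverses operator inequalities, so
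\begin{equation}
(H_\tau+E_0)^{-1}\leq R_0+\frac1{\tau^2E_0}.\label{eq:upper}
\end{equation}

\emph{Upper bound on the energy.} For a state $\Psi=P\Psi$ of finite energy, define
\[
\Psi_\tau=\Psi+\tau^{-2}\mathcal B\Psi,\qquad\mathcal B=\sum_{i<j}B^{(ij)} .
\]
The operator $\mathcal B$ is bounded, acts only on spins and commutes with permutations. The two terms have $N_3=0$ and $N_3=2$. The squared norm and the kinetic and trap energies therefore grow at most by a factor $1+\|\mathcal B\|^2\tau^{-4}$. The detuning contributes at most $2\Delta\tau^{-4}\|\mathcal B\|^2\|\Psi\|^2\leq C\tau^{-2}E_0\|\Psi\|^2$.

For the interaction of a pair $(i,j)$, split $\Psi_\tau$ according to whether any \emph{other} atom is in $|3\rangle$. The operator $Y_\tau^{(ij)}$ does not connect the two parts. The part with no such atom is $(1+\tau^{-2}B^{(ij)})\Psi$, which $T\otimes T$ maps to $(1+B^{(ij)})\Psi$. By equation~\eqref{eq:schur}, its interaction energy is exactly that of $\Psi$ under $U^{(ij)}$.

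The other part is $\tau^{-2}(\mathcal B-B^{(ij)})\Psi$. In it at most one of the atoms $i,j$ is in $|3\rangle$, so $T\otimes T$ enlarges it by at most a factor $\tau$. Its interaction energy is at most $C\tau^{-2}\int\delta(z_i-z_j)|\Psi|^2$. At contact $\Psi$ is symmetric in the spins $i,j$, and $U$ is positive definite on such states. This integral is therefore bounded by a constant times the interaction energy of the same pair in $\Psi$. Summing all contributions,
\begin{equation}
\langle\Psi_\tau|H_\tau+E_0|\Psi_\tau\rangle\leq(1+C\tau^{-2})\,\langle\Psi|H_U+E_0|\Psi\rangle .\label{eq:trial}
\end{equation}

\emph{The resolvent.} For a unit vector $\zeta$ take $\Psi=R_0\zeta$. Then $\|\Psi\|\leq1/E_0$ and $\langle\Psi|H_U+E_0|\Psi\rangle=\langle\zeta|R_0|\zeta\rangle\leq1/E_0$. The variational formula for the inverse and equation~\eqref{eq:trial} give
\[
\langle\zeta|(H_\tau+E_0)^{-1}|\zeta\rangle\geq2\,{\rm Re}\langle\zeta|\Psi_\tau\rangle-\langle\Psi_\tau|H_\tau+E_0|\Psi_\tau\rangle\geq\langle\zeta|R_0|\zeta\rangle-\frac{C}{\tau^2E_0}.
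\]
Together with equation~\eqref{eq:upper}, this proves equation~\eqref{eq:res}.

For the converse, $G\geq0$ makes every projected interaction nonnegative. The two-atom energy in a harmonic trap is then never below the non-interacting ground-state energy. If $U$ has a negative eigenvalue, placing both atoms in the lowest orbital with that spin state gives a lower energy for $H_U$. So $H_U$ cannot be a limit.

\emph{The uniform gas.} Let $\varepsilon_\tau(n)$ and $\varepsilon_U(n)$ be the ground-state energies per length at density $n$. The inequality $H_\tau\geq H'$ gives $\varepsilon_\tau(n)\geq\min_{n'\leq n}[\varepsilon_U(n')+\Delta(n-n')]$. The right side equals $\varepsilon_U(n)$ once $\Delta$ exceeds the slope of the convex function $\varepsilon_U$ at $n$. For an upper bound, fill the line with hard-wall boxes of length $N/n$, each holding $N$ atoms, and use equation~\eqref{eq:trial} in each box. Letting $\tau\to\infty$ and then $N\to\infty$ gives $\limsup_\tau\varepsilon_\tau(n)\leq\varepsilon_U(n)$.

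\subsection*{Vortex coupling}

Set $\hbar=m=\omega_\perp=1$, and let $\theta$ be the polar angle. The potential~\eqref{eq:vortex} conserves $J=L_z+\sigma_z/2$. States with $J=l+1/2$ have the form $(\phi\,e^{il\theta},\psi\,e^{i(l+1)\theta})$, with radial functions $\phi$ and $\psi$. The index $l$ enters their energy only through the term $[l^2|\phi|^2+(l+1)^2|\psi|^2]/2\rho^2$. The lowest energy thus occurs for $l=0$ and, by symmetry, for $l=-1$. In each of these sectors the ground state is unique by the Perron--Frobenius argument, because the off-diagonal coupling $-b\rho$ is negative for $b>0$. The case $b=0$ is the harmonic oscillator. The doublet is $(\phi,\psi e^{i\theta})$ and $(\psi e^{-i\theta},\phi)$, with $\phi,\psi\geq0$.

Collisions conserve $J$, so $U$ is diagonal. Equation~\eqref{eq:U} gives
\begin{eqnarray}
u_{11}&=&\int\big[g_{11}\phi^4+2g_{12}\phi^2\psi^2+g_{22}\psi^4\big]d^2\rho,\nonumber\\
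u_{12}&=&\int\big[g_{12}(\phi^2+\psi^2)^2+2(g_{11}+g_{22})\phi^2\psi^2\big]d^2\rho,\label{eq:uvortex}
\end{eqnarray}
and $u_{22}$ follows from $u_{11}$ by exchanging $g_{11}$ and $g_{22}$. These are continuous in $b$, since each mode is an isolated simple eigenstate in its sector and the perturbation is relatively bounded.

For small $b$, perturbation theory about $\phi_0=\pi^{-1/2}e^{-\rho^2/2}$ gives
\[
\psi=b\rho\,\phi_0+O(b^3),\qquad\phi=\phi_0\big[1+b^2(\rho^2/2-1)\big]+O(b^4).
\]
Hence $\int\phi^4=(1-3b^2)/2\pi$ and $\int\phi^2\psi^2=b^2/4\pi$ up to $O(b^4)$, which yields equation~\eqref{eq:smallb}. The second-order shift of an oscillator state with orbital angular momentum $l$ and spin $\sigma_z$ is $-b^2(1+l\sigma_z)$. The gap is therefore $1-b^2+O(b^4)$.

For large $b$, write $\phi_\pm=(\phi\pm\psi)/\sqrt2$. The ground-state energy $E$ obeys
\[
2E+b^2=\int\Big[\phi_+'^{\,2}+\phi_-'^{\,2}+\frac{\psi^2}{\rho^2}+(\rho-b)^2\phi_+^2+(\rho+b)^2\phi_-^2\Big]d^2\rho .
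\]
A trial state with $\phi_-=0$, and $\phi_+$ supported on a ring of radius $b$ and unit width, shows that this stays bounded as $b\to\infty$. Thus $\int\phi_-^2=O(b^{-2})$ and $\int\phi_-'^{\,2}=O(1)$. Ladyzhenskaya's inequality in the plane, $\int w^4\leq2\int w^2\int|\nabla w|^2$, then gives $\int\phi_-^4=O(b^{-2})$.

The same bound places at least half of the weight of $\phi_+^2$ in an annulus of area $O(b)$, so $\int\phi_+^4\geq{\rm const}/b$. By H\"older's inequality, $\int\phi^4$, $\int\phi^2\psi^2$ and $\int\psi^4$ are all asymptotic to $I=\frac14\int\phi_+^4$. Equation~\eqref{eq:uvortex} now gives $u_{11}\sim u_{22}\sim(g_{11}+2g_{12}+g_{22})I$ and $u_{12}\sim2(g_{11}+2g_{12}+g_{22})I$. Hence $\kappa\to2$.

\begin{thebibliography}{99}
\bibitem{Ols98} M. Olshanii, Phys. Rev. Lett. \textbf{81}, 938 (1998).
\bibitem{Fuc05} J. N. Fuchs, D. M. Gangardt, T. Keilmann and G. V. Shlyapnikov, Phys. Rev. Lett. \textbf{95}, 150402 (2005).
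\bibitem{Cau09} J.-S. Caux, A. Klauser and J. van den Brink, Phys. Rev. A \textbf{80}, 061605(R) (2009).
\bibitem{Tim98} E. Timmermans, Phys. Rev. Lett. \textbf{81}, 5718 (1998).
\bibitem{Wic10} P. Wicke, S. Whitlock and N. J. van Druten, \emph{Controlling spin motion and interactions in a one-dimensional Bose gas}, arXiv:1010.4545 (2010).
\bibitem{Zha09} P. Zhang, P. Naidon and M. Ueda, Phys. Rev. Lett. \textbf{103}, 133202 (2009).
\bibitem{Wlo26} D. W{\l}odzy\'nski and K. Sacha, arXiv:2602.15582 (2026).
\bibitem{Sea01} C. P. Search and P. R. Berman, Phys. Rev. A \textbf{63}, 043612 (2001).
\bibitem{Nic11} E. Nicklas \emph{et al.}, Phys. Rev. Lett. \textbf{107}, 193001 (2011).
\bibitem{San22} J. Sanz, A. Fr\"olian, C. S. Chisholm, C. R. Cabrera and L. Tarruell, Phys. Rev. Lett. \textbf{128}, 013201 (2022).
\bibitem{Cho17} S. Choi, N. Y. Yao and M. D. Lukin, Phys. Rev. Lett. \textbf{119}, 183603 (2017).
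\bibitem{Zou20} Y.-Q. Zou \emph{et al.}, Phys. Rev. Lett. \textbf{125}, 233604 (2020).
\bibitem{Lin11} Y.-J. Lin, K. Jim\'enez-Garc\'ia and I. B. Spielman, Nature \textbf{471}, 83 (2011).
\bibitem{Li12} Y. Li, L. P. Pitaevskii and S. Stringari, Phys. Rev. Lett. \textbf{108}, 225301 (2012).
\bibitem{Mer07} K. M. Mertes \emph{et al.}, Phys. Rev. Lett. \textbf{99}, 190402 (2007).
\bibitem{Ego13} M. Egorov \emph{et al.}, Phys. Rev. A \textbf{87}, 053614 (2013).
\bibitem{And97} A. A. Andrianov, F. Cannata, M. V. Ioffe and D. N. Nishnianidze, J. Phys. A \textbf{30}, 5037 (1997).
\bibitem{Nik11} A. G. Nikitin and Y. Karadzhov, \emph{Matrix superpotentials}, arXiv:1101.4129 (2011).
\bibitem{Pet14} D. S. Petrov, \emph{Elastic multi-body interactions on a lattice}, arXiv:1405.6624 (2014).
\bibitem{Cui14} X. Cui, \emph{Multiple-channel scattering resonance of one-dimensional ultracold spinor bosons}, arXiv:1401.5131 (2014).
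\bibitem{Lon58} H. C. Longuet-Higgins, U. \"Opik, M. H. L. Pryce and R. A. Sack, Proc. R. Soc. London A \textbf{244}, 1 (1958).
\bibitem{Lar09} J. Larson and E. Sj\"oqvist, Phys. Rev. A \textbf{79}, 043627 (2009).
\bibitem{Ram12} B. Ramachandhran \emph{et al.}, Phys. Rev. A \textbf{85}, 023606 (2012).
\bibitem{Sei08} R. Seiringer and J. Yin, Commun. Math. Phys. \textbf{284}, 459 (2008).
\bibitem{Yu16} N. Yu, Phys. Rev. A \textbf{94}, 060101(R) (2016).
\bibitem{Bal70} C. S. Ballantine, Linear Algebra Appl. \textbf{3}, 79 (1970).
\bibitem{Lew98} M. Lewenstein and A. Sanpera, Phys. Rev. Lett. \textbf{80}, 2261 (1998).
\end{thebibliography}

\end{document}
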